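\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title{Optimality of running the middle for any number of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ independent copies of a diffusion absorbed at $0$ and $1$, which
share a single clock. A controller allocates the time among them and wants to
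learn as early as possible whether at least $k$ of them end at $1$.

For the majority of three diffusions, Jacka, Warren and Windridge proved that
one should always run the middle one. They conjectured the corresponding rule
for any number of diffusions. We prove this conjecture. For all $k$ and $n$,
the strategy which runs the $k$-th largest diffusion exists, minimizes the
decision time in the stochastic order, and is the only one to minimize its mean.

We also give a stochastically optimal strategy for every symmetric function of
the end points. It minimizes the occupation density at all levels at once. The
proof combines Knight's theorem with a discrete Tanaka formula.
\end{abstract}

\bigskip
\noindent\textbf{AMS 2020:} primary: 93E20; secondary: 60J60; 60J55; 60G44.

\section{Introduction}

We consider $n$ independent copies $X_1,\dots,X_n$ of a regular diffusion on
$[0,1]$, started from arbitrary points $x_1,\dots,x_n$ and absorbed at $0$ and
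$1$. The end point of $X_i$ is called its \emph{vote}. A controller chooses,
from what has been seen so far, which diffusion is running. The observed
\emph{particles} are then
\begin{equation}\label{eq:xi}
  \xi_i(t)=X_i(C_i(t))\quad\text{with}\quad C_1(t)+\dots+C_n(t)=t,
\end{equation}
where $C_i(t)$ is the time granted to $X_i$. Let $Y_1(t)\geq\dots\geq Y_n(t)$
be their ranked positions. Whether at least $k$ votes are equal to $1$ becomes
known when $Y_k$ reaches $\{0,1\}$. The problem is to make this
\emph{decision time} as small as possible.

Such questions arise in sequential testing, where $X_i$ is the posterior
probability that the $i$-th component of a $k$-out-of-$n$ system works. They
also arise in the evaluation of Boolean functions whose input bits may be read
gradually. For this model, R.~Gross \cite{gross} describes the optimal mean
cost through a nonlinear partial differential equation and relates it to noise
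sensitivity.

In \cite{jww}, S.~Jacka, J.~Warren and P.~Windridge solve the case $n=3$,
$k=2$. They construct the strategy which always runs the middle particle,
compute the Laplace transform of its decision time, and show by a verification
argument that this time is stochastically minimal. In their concluding remarks
they conjecture that running the middle remains optimal for any odd number of
diffusions, and that for a $k$-out-of-$n$ vote one should run the
corresponding order statistic. To our knowledge this conjecture has remained
open.

The extreme cases $k=1$ and $k=n$ are bandit problems, for which following the
leader is a classical rule \cite{karatzas,mandelbaum}. Index rules also
minimize the expected cost of bringing one or several Markov chains to a
target \cite{dtw,gjss}. When each vote is read in a single operation, the
$k$-out-of-$n$ test of least expected cost is given by Y.~Ben-Dov
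\cite{bendov}. These results concern expected or discounted costs, while the
conjecture concerns the whole distribution of the decision time.

In this article, we prove the conjecture for all $n$, all $k$, all starting
points and all regular diffusions. We construct the strategy which runs the
$k$-th largest particle, show that it is stochastically optimal, and show that
no other strategy is optimal even in mean. The optimality extends to any
function $f$ of the number of votes equal to $1$: it is enough to run, one
after the other, the ranks $k$ such that $f(k-1)\neq f(k)$. Some examples are
listed in Table~\ref{table:rules}. Besides, this strategy minimizes the
occupation density simultaneously at every level.

\begin{table}[ht]
\centering
\begin{tabular}{l l}
\toprule
Question to be decided & Ranks to be run\\
\midrule
majority of $n=2k-1$ votes & $k$\\
at least $k$ votes equal $1$ & $k$\\
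exactly $k$ votes equal $1$, with $0<k<n$ & $k$ and $k+1$\\
all the votes agree & $1$ and $n$\\
\bottomrule
\end{tabular}
\caption{\label{table:rules}Optimal strategies. When there are several ranks,
they may be taken in any order.}
\end{table}

The method comes from the statistics of threshold diffusions. To estimate a
drift which jumps at a threshold, A.~Lejay and P.~Pigato \cite{lp} sort the
increments of the path according to the side on which they occur. The
It\^o--Tanaka formula, or its exact discrete counterpart, ties each piece to
the end points of the path and to the local time. The martingale parts of the
pieces are orthogonal, so that Knight's theorem turns them into independent
Brownian motions whose clocks are occupation times.

We sort the increments in the same way, using a fine grid of thresholds and
pooling the $n$ particles. The resulting Brownian motions are attached to
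places instead of particles, and their law does not depend on the strategy. All
strategies can thus be compared on the same noise. The discrete Tanaka formula
then shows that running rank $k$ consumes only noise that every other strategy
must consume too.

Attaching the randomness to the sites is the stack construction of P.~Diaconis
and W.~Fulton \cite{df}, and Lemma~\ref{lem:least} below is modelled on the
least action principle for sandpiles \cite{flp}. As in the classical
$k$-out-of-$n$ test \cite{bendov}, we use that rank $k$ belongs both to the $k$
highest and to the $n-k+1$ lowest.

\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:strat} defines the strategies, in
continuous time and on a grid. The results are stated in
Section~\ref{sec:main}. Section~\ref{sec:aux} contains the least action
principle, the use of Knight's theorem and a pathwise uniqueness lemma. The
proofs are completed in Section~\ref{sec:proofs}. In Section~\ref{sec:law}, we
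compute the law of the minimal decision time.

\section{Strategies and occupation densities}\label{sec:strat}

\subsection{Strategies in continuous time}

The diffusion is regular, without killing, and both end points are accessible
and absorbing. Since the scale function preserves ranks, we assume that it is
the identity. We use the following classical facts \cite[Chapter~V]{rw}. The
absorption time $\zeta_i$ of $X_i$ has a finite mean. The process $X_i$ is a
martingale, obtained from a Brownian motion stopped at $\{0,1\}$ by a time
change which is continuous and strictly increasing on $[0,\zeta_i]$. Its
semimartingale local time $L_i(y,s)$ is jointly continuous, and
\begin{equation}\label{eq:speed}
  s\wedge\zeta_i=\int_{(0,1)}L_i(y,s)\,m(\mathrm{d}y).
\end{equation}
Here $m$ is the speed measure, which charges every open interval. With this
normalization, $m(\mathrm{d}y)=\sigma(y)^{-2}\vd y$ when
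$\mathrm{d}X=\sigma(X)\vd W$.

For $\eta\in\RR_+^n$, let $\cF(\eta)$ be the completion of
$\bigcap_{\delta>0}\sigma(X_i(s): s\leq\eta_i+\delta,\ i\leq n)$. Inequalities
between vectors are understood coordinatewise.

\begin{definition}[Strategy, as in \cite{mandelbaum,jww}]
A \emph{strategy} is an $\RR_+^n$-valued process $C$ with nondecreasing
coordinates such that $\sum_iC_i(t)=t$ and $\{C(t)\leq\eta\}\in\cF(\eta)$ for
all $t$ and $\eta$.
\end{definition}

The aim is to evaluate a nonconstant function $f$ on $\{0,\dots,n\}$ at the
number of votes equal to $1$. The set of \emph{critical ranks} is
$K=\{k: f(k-1)\neq f(k)\}$. When $a$ particles are at $1$ and $b$ are at $0$,
the value is known if and only if $f$ is constant on $\{a,\dots,n-b\}$. Hence
the decision time is
\begin{equation}\label{eq:tau}
  \tau=\inf\{t\geq0: Y_k(t)\in\{0,1\}\text{ for every }k\in K\}.
\end{equation}
The conjecture of \cite{jww} is the case $K=\{k\}$. Our lower bound holds in a
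class of processes which is larger than the one given by \eqref{eq:xi}.

\begin{definition}[Orthogonal system]
An \emph{orthogonal system} is a continuous martingale $\xi$ with values in
$[0,1]^n$, in a filtration $(\cG_t)$ satisfying the usual conditions, such that
$\bra{\xi_i,\xi_j}=0$ for $i\neq j$. Its decision time $\tau$ is given by
\eqref{eq:tau}. On $\{\tau<\infty\}$, its \emph{occupation density}
$\Lambda(y)$ is the sum of the local times of the $\xi_i$ at level $y$ and
time $\tau$. We set $\Lambda=0$ on $\{\tau=\infty\}$.
\end{definition}

\begin{lemma}\label{lem:orth}
For any strategy $C$, the process \eqref{eq:xi} is an orthogonal system. On
$\{\tau<\infty\}$,
\begin{equation}\label{eq:cost}
  \Lambda=\sum_{i}L_i(\cdot,C_i(\tau))\quad\text{and}\quad
  \tau\geq\int\Lambda\vd m,
\end{equation}
with equality if and only if $C_i(\tau)\leq\zeta_i$ for all $i$.
\end{lemma}

\begin{proof}
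Let $Z(\eta)$ be either $X_i(\eta_i)$ or $X_i(\eta_i)X_j(\eta_j)$ with
$i\neq j$, and let $Z$ be its value at $\eta=(\infty,\dots,\infty)$. By
independence, $Z(\eta)=\EE[Z\mid\cF(\eta)]$. Fix $t$ and
$A\in\sigma(\xi(s):s\leq t)$. Let $\rho$ be obtained by rounding each
coordinate of $C(t)$ strictly upward to a multiple of $\delta$. Then
$A\cap\{\rho=\eta\}\in\cF(\eta)$, so that $\EE[Z;A]=\EE[Z(\rho);A]$. Letting
$\delta\to0$ gives $Z(C(t))=\EE[Z\mid\xi(s),\,s\leq t]$.

Thus $\xi_i$ and $\xi_i\xi_j$ are bounded continuous martingales in the
filtration of $\xi$, and therefore in its usual augmentation. Local times are
preserved by a continuous time change, which gives the expression of
$\Lambda$. By \eqref{eq:speed},
$\int\Lambda\vd m=\sum_iC_i(\tau)\wedge\zeta_i$.
\end{proof}

\subsection{A strategy based on a grid}

We fix an enumeration $k_1,\dots,k_r$ of $K$. For $p\geq1$, let $\Gamma_p$ be
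the grid made of the multiples of $2^{-p}$ in $[0,1]$ and of the points
$x_1,\dots,x_n$.

The \emph{grid strategy} $C^p$ has $r$ successive stages. In stage $g$, as long
as $Y_{k_g}\in(0,1)$, it selects the particle of smallest index located at
$Y_{k_g}$ and runs it until it reaches another point of $\Gamma_p$. We call
this a \emph{step}. Each continuous path makes finitely many steps before
absorption, so stage $g$ ends at some time $\theta^p_g\leq\sum_i\zeta_i$. After
$\theta^p_r$, all the time is given to $X_1$. Whether $C^p(t)\leq\eta$ can be
read from the paths $X_i$ on $[0,\eta_i]$, so $C^p$ is a strategy.

\begin{notation}
We write $\Lambda^p=\sum_iL_i(\cdot,C^p_i(\theta^p_r))$. We denote by
$\delta^p$ the largest amount of local time gained at a single level during a
single step of the $r$ stages.
\end{notation}

\section{Optimality of running the critical ranks}\label{sec:main}

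We say that a strategy \emph{runs rank $k$} on a time interval if each $C_i$ is
constant on every subinterval on which $\xi_i\neq Y_k$. The existence of such a
strategy needs a proof, since the running particle may change infinitely often
in a bounded time.

\begin{proposition}[Construction of the strategy]\label{prop:exist}
Almost surely, $C^p$ converges locally uniformly to a strategy $C^\star$, and
$\theta^p_g$ converges to some $\theta_g$. With $\theta_0=0$, the strategy
$C^\star$ runs rank $k_g$ on $[\theta_{g-1},\theta_g]$. Its decision time and
its occupation density satisfy
\begin{equation*}
  \tau^\star=\theta_r=\int\Lambda^\star\vd m.
\end{equation*}
If $K=\{k\}$, any strategy which runs rank $k$ until its decision time
coincides almost surely with $C^\star$ on $[0,\tau^\star]$.
\end{proposition}

\begin{proposition}[Minimal occupation density]\label{prop:density}
Let $(\tau,\Lambda)$ be the decision time and the occupation density of any
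orthogonal system started from $x$. There is a coupling of $(\tau,\Lambda)$
with a copy $\widetilde\Lambda$ of $\Lambda^\star$ such that, almost surely on
$\{\tau<\infty\}$,
\begin{equation*}
  \Lambda(y)\geq\widetilde\Lambda(y)\quad\text{for all }y\in[0,1].
\end{equation*}
\end{proposition}

\begin{proposition}[Minimal decision time]\label{prop:main}
For every set $K$ and every strategy $C$, the decision time satisfies
\begin{equation}\label{eq:main}
  \PP(\tau>t)\geq\PP(\tau^\star>t)\quad\text{for all }t\geq0.
\end{equation}
In particular, the conjecture of Jacka, Warren and Windridge holds. If moreover
$K=\{k\}$ and $\EE\tau=\EE\tau^\star$, then $C=C^\star$ on $[0,\tau^\star]$
almost surely.
\end{proposition}

\begin{remark}
The class of orthogonal systems depends neither on $m$ nor on the enumeration
of $K$. By Proposition~\ref{prop:density}, the same is true of the law of
$\Lambda^\star$.
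\end{remark}

\begin{remark}
The particles have to be interchangeable. Our results do not cover diffusions
with different speed measures, nor non-symmetric functions such as the
recursive majority.
\end{remark}

\section{Auxiliary tools}\label{sec:aux}

\subsection{A discrete Tanaka formula and a least action principle}

This subsection is deterministic. Write $\Gamma_p=\{0=y_0<\dots<y_N=1\}$. At
each interior site $y_j$ we are given a \emph{stack} of directions
$d(j,q)\in\{-1,+1\}$, $q\geq1$. Let $U_j(q)$ and $D_j(q)$ be the numbers of
$+1$ and of $-1$ among the first $q$ of them.

A vector $u=(u_j)_{0<j<N}$ of nonnegative integers is \emph{feasible} if there
are $n$ finite nearest-neighbour paths on $\Gamma_p$, started from
$x_1,\dots,x_n$, with the following property. No step leaves $0$ or $1$, and the
steps leaving $y_j$, all paths taken together, have the directions
$d(j,1),\dots,d(j,u_j)$ in some order.

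Let $N^+_j(u)$ and $N^-_j(u)$ be the numbers of these paths which end strictly
above and strictly below $y_j$. Counting the crossings of the two edges at
$y_j$ gives
\begin{equation}\label{eq:tanaka}
\begin{aligned}
  N_j^+(u)&=N_j^+(0)+U_j(u_j)-D_{j+1}(u_{j+1}),\\
  N_j^-(u)&=N_j^-(0)+D_j(u_j)-U_{j-1}(u_{j-1}),
\end{aligned}
\end{equation}
where the terms $D_N$ and $U_0$ are zero. Up to the factor $y_{j+1}-y_j$, the
first line is the discrete Tanaka formula for $(z-y_j)^+-(z-y_{j+1})^+$, summed
over the paths. In particular, the ranked end points depend only on $u$.

A feasible $u$ is \emph{decisive} if, for each $k\in K$, the $k$-th largest end
point is $0$ or $1$. Suppose instead that, for a feasible $v$ and some
$k\in K$, the $k$-th largest end point is an interior site $y_j$. Extending a
path which ends there by a step of direction $d(j,v_j+1)$ gives a new feasible
vector. We call this a \emph{critical move}.

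\begin{lemma}[Least action]\label{lem:least}
If $v$ is obtained from $0$ by critical moves and $u$ is decisive, then
$v\leq u$.
\end{lemma}

\begin{proof}
Otherwise, consider the first move which breaks the inequality. Say that it is
made at $y_j$ for the rank $k\in K$, and let $v'$ be the vector just before it.
Then $v'\leq u$ and $v'_j=u_j$. Since $D_{j+1}$ and $U_{j-1}$ are
nondecreasing, \eqref{eq:tanaka} yields
\begin{equation*}
  N_j^+(u)\leq N_j^+(v')\leq k-1\quad\text{and}\quad
  N_j^-(u)\leq N_j^-(v')\leq n-k.
\end{equation*}
So the $k$-th largest end point for $u$ is the interior site $y_j$, and $u$ is
not decisive.
\end{proof}

\subsection{The stacks of an orthogonal system}

We use Knight's theorem in the following form \cite[Theorem~V.1.10]{ry}. Let
$(M^\alpha)$ be a countable family of continuous local martingales vanishing at
$0$, with $\bra{M^\alpha,M^\beta}=0$ for $\alpha\neq\beta$. Then, on an
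extension of the probability space, there are independent Brownian motions
$B^\alpha$ such that $M^\alpha=B^\alpha(\bra{M^\alpha})$. The theorem is stated
for finite families. The countable case follows by fixing once and for all the
auxiliary Brownian motion which continues each $B^\alpha$ after
$\bra{M^\alpha}_\infty$.

Given Brownian motions $B^{j,q}$, with $0<j<N$ and $q\geq1$, we stop
$y_j+B^{j,q}$ when it leaves $(y_{j-1},y_{j+1})$. We let $d(j,q)$ be the
direction of this exit, and $\ell^{j,q}(y)$ be the total local time of the
stopped path at level $y$.

\begin{lemma}\label{lem:stacks}
Let $\xi$ be an orthogonal system started from $x$. On an extension of the
probability space there are independent Brownian motions $B^{j,q}$ with the
following property. Almost surely on $\{\tau<\infty\}$, there are a decisive
vector $u$ and a set $E$ of at most $n$ pairs $(j,q)$ such that
\begin{equation}\label{eq:stacks}
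  \Lambda\geq\sum_{(j,q)\notin E,\ q\leq u_j}\ell^{j,q}.
\end{equation}
\end{lemma}

\begin{proof}
For each particle $i$, set $a_{i,0}=0$ and define the stopping times
\begin{align*}
  s_{i,\nu}&=\inf\{t\geq a_{i,\nu}:\xi_i(t)\neq\xi_i(a_{i,\nu})\},\\
  a_{i,\nu+1}&=\inf\{t\geq a_{i,\nu}:
     \xi_i(t)\in\Gamma_p\setminus\{\xi_i(a_{i,\nu})\}\}.
\end{align*}
When $s_{i,\nu}<\infty$, we say that a step of particle $i$ starts at that time
from the site $\xi_i(a_{i,\nu})$ and occupies the period
$(s_{i,\nu},a_{i,\nu+1}]$. This site is interior, because a martingale in
$[0,1]$ never leaves $0$ or $1$. By continuity, finitely many steps start in
any bounded time interval.

We order the steps from $y_j$ by their starting times, breaking ties by the
index of the particle, and give the \emph{label} $(j,q)$ to the $q$-th one. The
label of a step is $\cG_{s_{i,\nu}}$-measurable. Let $H_i^{j,q}(t)$ be the
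indicator that $t$ lies in the period of a step of particle $i$ with label
$(j,q)$. This process is predictable. Set
\begin{equation*}
  M^{j,q}=\sum_{i=1}^n\int_0^\cdot H_i^{j,q}(t)\vd\xi_i(t).
\end{equation*}
The periods of a given particle are disjoint, and distinct particles are
orthogonal. Hence the martingales $M^{j,q}$ are pairwise orthogonal, and
Knight's theorem provides the $B^{j,q}$.

During the step with label $(j,q)$, the particle is at
$y_j+B^{j,q}(\bra{M^{j,q}})$. If this step is completed, then
$\bra{M^{j,q}}_\infty$ is the exit time of $y_j+B^{j,q}$ from
$(y_{j-1},y_{j+1})$. The step then has direction $d(j,q)$, and the particle
gains the local time $\ell^{j,q}$ during it.

On $\{\tau<\infty\}$, let $u_j$ be the number of steps which start from $y_j$
strictly before $\tau$. Their labels are $(j,1),\dots,(j,u_j)$. Let $E$ be the
set of labels of those which are not completed at time $\tau$. There is at most
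one such step for each particle, and \eqref{eq:stacks} follows.

Finally, give to each step started before $\tau$ the direction of its label.
The steps of each particle then form a nearest-neighbour path, so $u$ is
feasible. A particle which is absorbed at time $\tau$ has completed all its
steps, so its path ends at its absorption point. By \eqref{eq:tau}, $u$ is
decisive.
\end{proof}

\subsection{Pathwise uniqueness of a run}

Let $w_1,\dots,w_n$ be deterministic continuous paths in $[0,1]$, absorbed at
$\{0,1\}$ at finite times $\zeta_i$. An \emph{extremal value} of $w_i$ is its
value at a local maximum or minimum, not necessarily strict, in $(0,\zeta_i)$.
Each path has at most countably many extremal values. We call the paths
\emph{generic} if
\begin{enumerate}[label=(G\arabic*),noitemsep]
\item no two of them share an extremal value;
\item each path with $\zeta_i>0$ takes values on both sides of $w_i(0)$ in every
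  interval $(0,\varepsilon)$.
\end{enumerate}

\begin{definition}[Run]
A \emph{$k$-run} is a nondecreasing map $C:[0,\theta]\to\prod_i[0,\zeta_i]$
with $\sum_iC_i(t)=t$, such that the particles $\xi_i=w_i\circ C_i$ satisfy:
\begin{enumerate}[label=(R\arabic*),noitemsep]
\item $C_i$ is constant on every interval on which $\xi_i\neq Y_k$;
\item $Y_{k-1}$ is nondecreasing and $Y_{k+1}$ is nonincreasing, with the
  conventions $Y_0=1$ and $Y_{n+1}=0$;
\item $Y_k(\theta)\in\{0,1\}$.
\end{enumerate}
\end{definition}

Once $Y_k$ is in $\{0,1\}$ it stays there, and (R1) allows only absorbed
particles to run. As $C_i\leq\zeta_i$, no more time can elapse. So $\theta$ is
the first time at which $Y_k\in\{0,1\}$.

Let $I(t)$ and $S(t)$ be the minimum and the maximum of $Y_k$ on $[0,t]$. We
will use two consequences of the definition:
\begin{gather}
  C_i(t)>0\ \Longrightarrow\ w_i([0,C_i(t)])\subset[I(t),S(t)],\label{eq:P1}\\
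  Y_{k+1}(t)\leq I(t)\quad\text{and}\quad Y_{k-1}(t)\geq S(t).\label{eq:P2}
\end{gather}
Indeed, if \eqref{eq:P1} failed, $C_i$ would sweep an interval of positive
length while $\xi_i\neq Y_k$. Property \eqref{eq:P2} follows from (R2).

We call a level $b\in(Y_k(0),1]$ \emph{regular} if $b=1$, or if $b$ is neither
an extremal value nor a starting value of any path. For such a level, set
\begin{equation*}
  h_i=\inf\{s:w_i(s)\geq b\},\qquad \mu_i=\inf_{s\leq h_i}w_i(s),
\end{equation*}
and let $\mu$ be the $k$-th largest of the $\mu_i$. Note that $\mu_i=0$ when
$h_i=\infty$. Regular levels below $Y_k(0)$ are defined symmetrically.

\begin{lemma}\label{lem:run}
Assume that the paths are generic and that $Y_k(0)\in(0,1)$.
\begin{enumerate}[label=\textnormal{(\roman*)},noitemsep]
\item In any $k$-run, $Y_k$ reaches a regular level $b>Y_k(0)$ if and only if
  $\mu>0$. At the first time $T$ at which it does, $I(T)=\mu$ and
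  \begin{equation}\label{eq:alloc}
    C_i(T)=\begin{cases}
      h_i&\text{if }\mu_i\geq\mu,\\
      \inf\{s:w_i(s)\leq\mu\}&\text{if }\mu_i<\mu.
    \end{cases}
  \end{equation}
\item There is at most one $k$-run.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $b<1$ and $h_i<\infty$, then $w_i$ exceeds $b$ immediately after $h_i$.
So \eqref{eq:P1} shows that $C_i(t)\leq h_i$ as long as $S(t)\leq b$. This also
holds for $b=1$, since $C_i\leq\zeta_i$. If $b$ is never reached, the run ends
with $n-k+1$ particles at $0$. Their $\mu_i$ vanish, and so $\mu=0$.

Assume now that $b$ is first reached at time $T$, and write $I=I(T)\in(0,b)$.
By \eqref{eq:P2}, at time $T$ there is a set $A$ of exactly $k$ particles in
$[b,1]$, and the others are in $[0,I]$. For $i\in A$ we have $C_i(T)=h_i$, and
$\mu_i\geq I$ by \eqref{eq:P1}.

At an earlier time at which $Y_k=I$, at least $n-k+1$ particles are in $[0,I]$.
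One of them, say $i_0$, belongs to $A$, and so $\mu_{i_0}=I$. By (G2), this
minimum is attained in $(0,h_{i_0})$. Thus $I$ is an extremal value of
$w_{i_0}$, and by (G1) of no other path.

For $i\notin A$, let $e_i=\inf\{s:w_i(s)\leq I\}$. Then $e_i\leq C_i(T)$ and
$e_i<h_i$. The path $w_i$ takes values below $I$ immediately after $e_i$. This
is clear if $w_i(0)<I$, it is (G2) if $w_i(0)=I$, and otherwise it holds because
$I$ is not an extremal value of $w_i$. Therefore $\mu_i<I$, and \eqref{eq:P1}
forces $C_i(T)=e_i$. This proves that $\mu=I>0$, that
$A=\{i:\mu_i\geq\mu\}$, and \eqref{eq:alloc}.

(ii) Let $C$ and $C'$ be two $k$-runs. By (i) and its mirror image, they reach
the same regular levels, with the same allocations. Since
$\sum_iC_i(t)=t$, they do so at the same times. In particular, they have the
same duration, the same final allocation, and the same functions $I$ and $S$.

Suppose that $(t_1,t_2)$ is a maximal open interval on which $C\neq C'$. It
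contains no first passage time at a regular level. Hence $I$ and $S$ are
constant on it, with $0<I\leq S<1$. By (R1) and continuity, the only particles
which can run during a short time after $t_1$ are those located at $Y_k(t_1)$
at time $t_1$.

If $I<Y_k(t_1)<S$, there is only one such particle by \eqref{eq:P2}. If
$Y_k(t_1)=S$, let $i$ be a particle which does run during this short time, in
either of the two runs. By \eqref{eq:P1}, $w_i\leq S$ on
$[0,C_i(t_1)+\varepsilon]$ for some $\varepsilon>0$. By (G2), $C_i(t_1)>0$, so
$S$ is an extremal value of $w_i$. By (G1), there is only one such $i$. The case
$Y_k(t_1)=I$ is symmetric.

In all cases the two runs give all the time to the same particle just after
$t_1$. Since $C(t_1)=C'(t_1)$, this is a contradiction.
\end{proof}

For strategies, the martingale property makes condition (R2) automatic.

\begin{lemma}\label{lem:mono}
Let $K=\{k\}$. A strategy which runs rank $k$ until its decision time $\tau$ is
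almost surely a $k$-run on $[0,\tau]$ for the paths $X_1,\dots,X_n$.
\end{lemma}

\begin{proof}
No absorbed particle runs before $\tau$. So $C_i\leq\zeta_i$ until then, and
$\tau\leq\sum_i\zeta_i$. It remains to check (R2). We stop $\xi$ at $\tau$ and,
by symmetry, consider only $Y_{k-1}$ with $k\geq2$.

We first show that $\Sigma=Y_1+\dots+Y_{k-1}$ is nondecreasing. The smooth
convex functions
\begin{equation*}
  F_\beta(z)=\frac1\beta\log\sum_{|A|=k-1}\exp\Big(\beta\sum_{i\in A}z_i\Big)
\end{equation*}
converge uniformly, as $\beta\to\infty$, to the sum of the $k-1$ largest
coordinates. Besides, $0\leq\partial_iF_\beta\leq1$, and
$\partial_iF_\beta(z)\to0$ when $z_i$ is the $k$-th largest coordinate and
differs from all the others.

The measure $\mathrm{d}\bra{\xi_i}$ is carried by $\{\xi_i=Y_k\}$. For
$j\neq i$ it does not charge $\{\xi_i=\xi_j\}$, by the occupation formula for
$\xi_i-\xi_j$, whose bracket is $\bra{\xi_i}+\bra{\xi_j}$. For $s<t$, It\^o's
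formula gives
\begin{equation*}
  F_\beta(\xi(t))-F_\beta(\xi(s))\geq\sum_i\int_s^t\partial_iF_\beta(\xi)\vd\xi_i,
\end{equation*}
and the right-hand side tends to $0$ in $L^2$ by dominated convergence. Thus
$\Sigma$ is almost surely nondecreasing.

Suppose that $Y_{k-1}$ is not nondecreasing. Then there are $c$ and $t_1<t_2$
with $Y_{k-1}(t_1)=c$ and $Y_{k-1}<c$ on $(t_1,t_2]$. On this interval $Y_k<c$,
so each particle is locally constant whenever it is in $[c,1]$. Hence each
$(\xi_i-c)^+$ is constant on $[t_1,t_2]$, and
\begin{equation*}
  \sum_{j<k}(Y_j\wedge c)=\Sigma-\sum_i(\xi_i-c)^+
\end{equation*}
is nondecreasing there. But the left-hand side equals $(k-1)c$ at $t_1$ and is
smaller at $t_2$, a contradiction.
\end{proof}

\section{Proofs of the optimality results}\label{sec:proofs}

\subsection{Construction of the strategy (Proposition~\ref{prop:exist})}

The extremal values of $X_i$ are among those of a Brownian motion, that is,
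among its maxima and minima over intervals with rational end points. These have
laws without atoms. By independence, (G1) holds almost surely for the $X_i$,
and hence for all their shifts.

The functions $C^p$ are $1$-Lipschitz and the times $\theta^p_g$ are bounded by
$\sum_i\zeta_i$. For fixed paths, every subsequence therefore has a further
subsequence along which all of them converge, to some $C$ and
$\theta_1\leq\dots\leq\theta_r$.

Consider stage $g$ of $C^p$ and write $k=k_g$. The running particle stays within
$2^{1-p}$ of $Y_k$. Moving a particle of rank $k$ to any other position can
neither decrease $Y_{k-1}$ nor increase $Y_{k+1}$. So (R2) holds along the end
times of the steps, while during a step each $Y_j$ stays within $2^{-p}$ of its
initial value. Passing to the limit,
$C(\theta_{g-1}+\cdot)-C(\theta_{g-1})$ is a $k_g$-run, of duration
$\theta_g-\theta_{g-1}$, for the shifted paths $X_i(C_i(\theta_{g-1})+\cdot)$.

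We show by induction on $g$ that, almost surely, the limit does not depend on
the subsequence. Assume that $C^p(\theta^p_{g-1})$ converges almost surely to
some $c$, which is trivial for $g=1$. Each $C^p_i(\theta^p_{g-1})$ is a stopping
time for the usual augmentation of the filtration of $X_i$, enlarged at time
$0$ by the other paths. So is the limit $c_i$. By the strong Markov property,
the paths $X_i(c_i+\cdot)$ satisfy (G2) almost surely. Their $k_g$-run is then
unique: either it has duration zero, or Lemma~\ref{lem:run}(ii) applies. Hence
the whole sequence converges on stage $g$ as well.

Call the limit $C^\star$. Up to a null set, $C^\star(t)\leq\eta$ holds if and
only if, for each rational $\delta>0$, we have
$C^p(t)\leq\eta+(\delta,\dots,\delta)$ for all large $p$. As $\cF$ is complete
and right-continuous, $C^\star$ is a strategy.

A run ends when its rank is first absorbed, so $\tau^\star=\theta_r$. Since
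$C^\star_i(\tau^\star)\leq\zeta_i$, Lemma~\ref{lem:orth} gives
$\tau^\star=\int\Lambda^\star\vd m$. The uniqueness for $K=\{k\}$ follows from
Lemmas~\ref{lem:mono} and~\ref{lem:run}(ii). \qed

\medskip
The construction also gives, almost surely,
\begin{equation}\label{eq:conv}
  \sup_y|\Lambda^p(y)-\Lambda^\star(y)|\to0\quad\text{and}\quad\delta^p\to0.
\end{equation}
Both limits come from the uniform continuity of $L_i$ on
$[0,1]\times[0,\zeta_i]$. For the second one, note that $X_i$ is constant on no
subinterval of $[0,\zeta_i]$, so the longest duration of a step tends to $0$.

\subsection{The occupation density (Proposition~\ref{prop:density})}

Fix $p$ and take independent Brownian motions $B^{j,q}$. Starting from $0$, make
critical moves for the rank $k_1$ as long as possible, then for $k_2$, and so
on. Let $v$ be the final vector, and set
\begin{equation*}
  \widetilde\Lambda^p=\sum_{j}\sum_{q\leq v_j}\ell^{j,q},\qquad
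  \widetilde\delta^p=\max_{j}\max_{q\leq v_j}\sup_y\ell^{j,q}(y),
\end{equation*}
with $\max\emptyset=0$. These are measurable functions of the family
$(B^{j,q})$.

First apply the construction of Lemma~\ref{lem:stacks} to the system driven by
$C^p$. Its steps are made one at a time, and they are exactly the critical moves
just described. So the procedure stops almost surely, and for this system
$(\widetilde\Lambda^p,\widetilde\delta^p)=(\Lambda^p,\delta^p)$. Consequently
these two pairs have the same law for any family of independent Brownian
motions.

Now apply Lemma~\ref{lem:stacks} to the given orthogonal system. On
$\{\tau<\infty\}$, Lemma~\ref{lem:least} gives $v\leq u$. By
\eqref{eq:stacks},
\begin{equation*}
  \Lambda\geq\sum_{(j,q)\notin E,\ q\leq v_j}\ell^{j,q}
  \geq\widetilde\Lambda^p-n\widetilde\delta^p.
\end{equation*}
Hence the triple $(\tau,\Lambda,\widetilde\Lambda^p-n\widetilde\delta^p)$ lies
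almost surely in the closed subset
\begin{equation*}
  \{(t,\lambda,\lambda'):t=\infty\text{ or }\lambda\geq\lambda'\}
\end{equation*}
of $[0,\infty]\times\cC([0,1])^2$. The law of its first two components does not
depend on $p$. By \eqref{eq:conv}, the third one converges in law to
$\Lambda^\star$. The laws of the triples are therefore tight, and any limit
point is the required coupling. \qed

\subsection{The decision time (Proposition~\ref{prop:main})}

In the coupling of Proposition~\ref{prop:density}, \eqref{eq:cost} gives
\begin{equation*}
  \tau\geq\int\Lambda\vd m\geq\int\widetilde\Lambda\vd m
  \quad\text{on }\{\tau<\infty\}.
\end{equation*}
The last variable has the law of $\tau^\star$. This proves \eqref{eq:main}.

Assume now that $K=\{k\}$ and $\EE\tau=\EE\tau^\star$. This mean is finite, so
$\tau=\int\Lambda\vd m$ almost surely. By Lemma~\ref{lem:orth}, no time is spent
on absorbed particles before $\tau$. Write $V(z)$ for the mean of $\tau^\star$
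when the starting point is $z$. The law of the optimal system is measurable in
$z$, being the limit of those of the grid strategies.

Let $\rho\leq\tau$ be a stopping time of $(\cG_t)$. Conditionally on
$\cG_\rho$, the process $\xi(\rho+\cdot)$ is an orthogonal system started from
$\xi(\rho)$. Let $\Lambda^\rho$ be its occupation density. By
Proposition~\ref{prop:density},
\begin{equation}\label{eq:cond}
  \EE\Big[\int\Lambda^\rho\vd m\Bigm|\cG_\rho\Big]\geq V(\xi(\rho)).
\end{equation}
On the other hand, following $\xi$ until $\rho$ and then the optimal system
started from $\xi(\rho)$ gives an orthogonal system started from $x$. Therefore
\begin{equation*}
  \EE\int(\Lambda-\Lambda^\rho)\vd m+\EE V(\xi(\rho))\geq V(x)=\EE\int\Lambda\vd m.
\end{equation*}
So \eqref{eq:cond} is almost surely an equality. The densities are continuous
and $m$ charges every interval, so the coupled densities of
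Proposition~\ref{prop:density} must be equal. Thus the conditional law of
$\Lambda^\rho$ is that of $\Lambda^\star$ started from $\xi(\rho)$.

Suppose that, with positive probability, some particle $i$ runs before $\tau$
while $\xi_i<Y_k$. For a rational $t$, let
$\rho=\tau\wedge\inf\{s\geq t:\xi_i(s)\neq\xi_i(t)\}$. We can choose $t$ and a
rational $y$ such that the $\cG_\rho$-measurable event
\begin{equation*}
  \{\rho<\tau,\ \xi_i(\rho)<y<Y_k(\rho)\}
\end{equation*}
has positive probability. On this event $\xi_i$ moves immediately after $\rho$.
By the occupation formula, $\Lambda^\rho$ is then almost surely not identically
zero on $[0,y]$.

However, start the optimal system from $\xi(\rho)$. With positive probability,
its $k$ highest paths all reach $1$ before $y$. In this case
Lemma~\ref{lem:run}(i) with $b=1$ gives $I(\tau^\star)=\mu>y$, and
$\Lambda^\star$ vanishes on $[0,y]$ by \eqref{eq:P1}. This contradicts the
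equality of the two laws.

The case $\xi_i>Y_k$ is symmetric. Hence $C$ runs rank $k$ until $\tau$, and
Proposition~\ref{prop:exist} shows that $C=C^\star$ on $[0,\tau^\star]$. \qed

\section{The law of the minimal decision time}\label{sec:law}

\subsection{The Laplace transform}

We take $K=\{k\}$ and a common starting point $x\in(0,1)$. Let $T_y$ be the
hitting time of $y$ by a single diffusion. For $\lambda\geq0$ and
$0\leq y\leq x$, set
\begin{equation*}
  G_+(y)=\EE_x[e^{-\lambda T_1};T_1<T_y],\qquad
  G_-(y)=\EE_x[e^{-\lambda T_y};T_y<T_1].
\end{equation*}
For the Brownian motion, with $\gamma=\sqrt{2\lambda}>0$, these are
\begin{equation*}
  G_+(y)=\frac{\sinh(\gamma(x-y))}{\sinh(\gamma(1-y))},\qquad
  G_-(y)=\frac{\sinh(\gamma(1-x))}{\sinh(\gamma(1-y))}.
\end{equation*}

\begin{proposition}
The minimal decision time satisfies
\begin{equation*}
  \EE[e^{-\lambda\tau^\star};Y_k(\tau^\star)=1]
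  =-k\binom nk\int_0^xG_+(y)^{k-1}G_-(y)^{n-k}\vd G_+(y).
\end{equation*}
The contribution of $\{Y_k(\tau^\star)=0\}$ is given by the same formula for the
diffusion $1-X$ and the rank $n-k+1$.
\end{proposition}

\begin{proof}
We use \eqref{eq:alloc} with $b=1$. The $\mu_i$ are independent and have no atom
in $(0,1)$. On $\{\mu=y\}$ with $y>0$, one path has $\mu_i=y$ and is run until
it reaches $1$. Since $G_+(y)=\EE[e^{-\lambda T_1};\mu_i>y]$, it contributes
$-\mathrm{d}G_+(y)$. Among the other paths, $k-1$ reach $1$ before $y$ and $n-k$
are stopped at $y$. There are $k\binom nk$ ways to assign these roles.
\end{proof}

\subsection{The majority of Brownian votes}

Let $n=2k-1$ Brownian motions start from $1/2$. Reading one vote completely
takes a mean time $1/4$, so $4\EE\tau^\star$ is the cost measured in votes.

\begin{proposition}
Let $R$ follow the $\mathrm{Beta}(k,k)$ distribution. Then
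\begin{equation}\label{eq:mean}
  4\EE\tau^\star=n-(n-1)\,\EE\Big[\frac{(1-2R)^+}{(1-R)^2}\Big]
  =n-\sqrt{\frac{8n}{\pi}}+o(\sqrt n).
\end{equation}
\end{proposition}

\begin{proof}
Up to time $\tau^\star$, the process $t+\sum_i\xi_i(t)(1-\xi_i(t))$ is a
martingale. When the majority is $1$, there remain $k-1$ particles at the level
$\mu$. When it is $0$, we have $\mu=0$. By the symmetry between the two
outcomes,
\begin{equation*}
  \EE\tau^\star=\frac n4-2(k-1)\EE[\mu(1-\mu)].
\end{equation*}
For $y\leq1/2$ we have $\PP(\mu_i>y)=(1/2-y)/(1-y)$, and this function is its
own inverse. Hence $\mu$ has the law of $(1/2-R)^+/(1-R)$, where $R$ is the
median of $n$ independent uniform variables. This gives the first equality.

The variable $\sqrt n(1-2R)$ is bounded in $L^2$ and converges in law to a unit
Gaussian variable. Besides, $(1-R)^{-2}$ tends to $4$ in probability and is at
most $4$ on $\{R<1/2\}$. The second equality follows.
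\end{proof}

Table~\ref{table:mean} compares the values given by \eqref{eq:mean} with the
cost of reading whole votes one after the other. For large $n$, running the
middle saves twice as much as this naive procedure, and by
Proposition~\ref{prop:main} no strategy saves more.

\begin{table}[ht]
\centering
\begin{tabular}{l c c c c}
\toprule
 & $n=3$ & $n=5$ & $n=7$ & $n\to\infty$\\
\midrule
running the middle & $12\log2-6$ & $15/4$ & $21/4$ & $n-\sqrt{8n/\pi}+o(\sqrt n)$\\
one vote at a time & $5/2$ & $33/8$ & $93/16$ & $n-\sqrt{2n/\pi}+o(\sqrt n)$\\
\bottomrule
\end{tabular}
\caption{\label{table:mean}Mean cost, in votes, of the majority of $n$ Brownian
motions.}
\end{table}

\end{document}
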